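\documentclass[amsmath,amssymb,prd,onecolumn]{revtex4-2}

\def\bt{\widetilde b}
\def\ct{\widetilde c}
\def\dt{\widetilde d}
\def\gt{\widetilde g}
\def\Ht{\widetilde H}
\def\kt{\widetilde k}
\def\L{{\rm L}}
\def\half{\tfrac12}
\def\vev#1{\langle #1\rangle}
\def\E#1#2{$#1\times10^{#2}$}
\def\GeV{\ {\rm GeV}}

\begin{document}

\title{Searches for beyond-Riemann gravity in the solar potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In effective field theories of beyond-Riemann gravity, the coefficients for Lorentz violation measured in a laboratory depend on the gravitational potential. Existing limits on this dependence rest largely on differences in laboratory elevation. The eccentricity of the Earth's orbit changes the potential by three to five orders of magnitude more. We show how to extract the resulting signal from published maser, spin-pendulum, comagnetometer, and trapped-ion results, while leaving the flat-spacetime value of each coefficient free. Together with free-fall data, this sharpens 46 of the 52 existing constraints on linearized tilde coefficients for electrons, protons, and neutrons, in 42 cases by factors between 400 and $10^{22}$. It also gives 63 first constraints. With coefficients taken one at a time and stated estimates of the matrix elements, all 44 proton and all 44 neutron coefficients are bounded. Spin couplings to the potential are limited at the level of $10^{-21}$ GeV for both electrons and neutrons.
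\end{abstract}

\maketitle

\section{Introduction}

Whether Riemann geometry survives in a quantum theory of gravity is unknown, but the question is open to experiment. Small departures from General Relativity coupled to the Standard Model are described by an effective field theory containing background coefficients \cite{ak04}. Prescribed backgrounds generically conflict with the Bianchi identities \cite{ak04,rb15,kl21a}. Detecting one would therefore point to a different geometry, or to none.

Kosteleck\'y and Li developed the phenomenology of these backgrounds for fermions \cite{kl21}. They showed that each of the 44 tilde coefficients observable for a given species in Minkowski spacetime acquires a term proportional to the gravitational potential. This defines 132 linearized tilde coefficients for ordinary matter. They bounded 52 of them, mostly by comparing laboratories at different elevations with one another or with astrophysical sources. Their limits range from $6\times10^{-19}$ GeV to $4\times10^{8}$ GeV. Ivanov, Wellenzohn, and Abele later gained an order of magnitude on some of the limits that come from gravitationally bound neutrons \cite{iwa21}. To our knowledge, these are the best published constraints.

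The present work starts from a comparison of scales. The elevations used in Ref.\ \cite{kl21} correspond to potential differences of at most $2.4\times10^{-13}$, and to $4\times10^{-15}$ for the sharpest neutron limit. Over one year, the solar potential at any laboratory changes by $3.3\times10^{-10}$. A single apparatus operated in different seasons thus provides a much longer baseline.

The obstacle is that the relevant experiments were not analyzed for this signal, and most have not published their time series. We overcome it in three ways. First, on a Kepler orbit the potential is exactly an affine function of the velocity, so published fits for boost violation already contain the signal. Second, when the signal lies outside the fitted model, the published error bars bound the seasonal spread of the data well enough to give a limit. Third, when only a mean of daily values is reported, its scatter-based error limits the seasonal drift for every possible starting date.

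Several ingredients are known. The varying solar potential is the standard tool in clock tests of local position invariance \cite{lpi}. Lane bounded gradients of coefficients for Lorentz violation \cite{cl16}. Recent papers treat Lorentz-violating couplings to a light scalar sourced by the Sun, the Earth, or a laboratory mass \cite{scalar}. For constant coefficients, first-order boost effects are given in Ref.\ \cite{bklr}, and higher orders have been used to complete the coverage of the flat-spacetime matter sector \cite{cover}. The new elements here are the reductions just described and the resulting constraints on the potential dependence.

Section \ref{theory} derives the signal. Section \ref{annual} applies it to four types of experiment. Section \ref{fall} obtains the remaining nucleon constraints from free fall, and Sec.\ \ref{summary} collects the results. All experimental inputs are published numbers.

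We use natural units and the Sun-centered frame $(T,X,Y,Z)$ of epoch 2000 \cite{tables}. The obliquity is $\eta=23.4^\circ$, with $c_\eta=\cos\eta$ and $s_\eta=\sin\eta$. Errors are treated as gaussian. Unless stated otherwise, a limit is the magnitude of an estimate plus two standard errors, giving at least 95\% confidence.

\section{Theory}
\label{theory}

\subsection{Setup}

We adopt the framework of Ref.\ \cite{kl21}. The backgrounds are constant in the Sun-centered frame, and the metric fluctuation has the standard form $h_{TT}=-2\phi$, $h_{JK}=-2\phi\delta_{JK}$. The locally measured value of a tilde coefficient is then
\begin{equation}
\kt=\kt_{\rm asy}-2\kt^\L\phi .
\label{local}
\end{equation}
Here $\kt^\L$ abbreviates the coefficient $(\kt^\L)^{\cdots\Sigma\Sigma}$ of Ref.\ \cite{kl21}. We use the standard tilde combinations of Refs.\ \cite{bklr,tables}. Those of Ref.\ \cite{kl21} parallel them with different sign conventions, which do not affect limits on magnitudes.

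Coefficients are treated one at a time. For each, however, both $\kt_{\rm asy}$ and $\kt^\L$ are free, so the results are independent of the zero of $\phi$. The same backgrounds also generate spin couplings to $\vec g=-\vec\nabla\phi$. Their size is $\kt^\L g/m$ with $g/m<10^{-28}$, and they can be ignored.

\subsection{Solar potential}

Let $\lambda$ be the ecliptic longitude of the Sun. In the ecliptic basis $\hat X$, $c_\eta\hat Y+s_\eta\hat Z$, define $\hat n=(\sin\lambda,-\cos\lambda)$. The vector $d\hat n/d\lambda$ points from the Earth to the Sun.

With $\ell=r^2\dot\lambda$ conserved, Newton's equation for the Earth's velocity reads $d\vec\beta/d\lambda=\beta_0\,d\hat n/d\lambda$, where $\beta_0=GM_\odot/\ell=9.94\times10^{-5}$. Integration gives Hamilton's circular hodograph \cite{ham},
\begin{equation}
\vec\beta=\beta_0(\hat n+e\hat u)\equiv\beta_0(x,y).
\label{hodo}
\end{equation}
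Here $e=0.0167$, and $\hat u=(-0.975,-0.223)$ is the value of $\hat n$ at perihelion, $\lambda_p=282.9^\circ$. Since $\vec\beta\cdot\hat n=\ell/r$, we have
\begin{equation}
\frac{GM_\odot}{r}=\beta_0^2(1+e\zeta),\qquad
\zeta\equiv\hat u\cdot\hat n=\cos(\lambda-\lambda_p)=\frac{\hat u\cdot\vec\beta}{\beta_0}-e .
\label{zeta}
\end{equation}
Equation \eqref{local} becomes
\begin{equation}
\kt(T)=\kt_0+2\Phi\,\kt^\L\zeta(T),\qquad \Phi=e\beta_0^2=1.65\times10^{-10}.
\label{signal}
\end{equation}
The unknown $\kt_0$ absorbs $\kt_{\rm asy}$ and all constant potentials. Variations due to the Earth's rotation, the Moon, and the planets are below 1\% of $\Phi$.

The free fall of the Earth does not remove this signal. The potential enters through the contraction of a prescribed background with the metric, and this contraction is unchanged by passing to freely falling coordinates.

We repeatedly fit values $a_i$ with weights $W_i=1/\sigma_i^2$ to the form $p+q\zeta_i$. Writing $\vev{\cdot}$ for the weighted mean, the slope and its error are
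\begin{equation}
\hat q=\frac{\vev{(\zeta-\vev\zeta)\,a}}{V},\qquad
\sigma_q=\frac{\sigma_0}{\sqrt V},\qquad
V=\vev{\zeta^2}-\vev\zeta^2,\qquad
\sigma_0^{-2}=\sum_iW_i .
\label{slope}
\end{equation}
The slope is independent of $\kt_0$.

\subsection{Spin couplings}

At first order in the coefficients, a fermion at rest has $\delta H=-\bt_J\sigma^J$ \cite{kl99}. A fermion with velocity $\vec v$ accumulates the corresponding phase in its proper time. Hence $\delta H=-\bt'_j\sigma^j/\gamma$, where $\bt'_j$ is evaluated in the rest frame. We need the leading contribution of each of the 35 spin-dependent coefficients.

Define ${\cal H}_J=\half\epsilon_{JKL}H_{KL}$, $D_J=md_{JT}$, $D'_J=md_{TJ}$, $G_J=\half m\epsilon_{JKL}g_{KLT}$, $G'_J=m\epsilon_{JKL}g_{KTL}$, and $F_{JK}=\half m(g_{JTK}+g_{KTJ})$. The vector tilde coefficients are
\begin{equation}
\bt=b+G-{\cal H}-D,\quad
\bt^*=b+G+{\cal H}+D,\quad
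\dt=D'+\half(D-{\cal H}),\quad
\gt_D=G'+G-b .
\label{defs}
\end{equation}
Boost each tensor and resolve the result along and across $\vec v$. The part of $\bt'$ even in $\vec v$ is
\begin{align}
\bt'_\perp&=\big[b-\gamma({\cal H}+D)+\gamma^2G+\half(\gamma^2-1)G'\big]_\perp-\gamma^2\,\vec v\times F\vec v,\nonumber\\
\bt'_\parallel&=\big[\gamma(b+G)-{\cal H}-\gamma^2D-(\gamma^2-1)D'\big]_\parallel .
\end{align}
Substituting Eq.\ \eqref{defs} gives
\begin{equation}
\bt'_{\rm even}=\tfrac14(\gamma+1)^2\,\bt
+\tfrac14(\gamma-1)^2(\bt^*_\perp-\bt^*_\parallel)
+(\gamma^2-1)(\half\gt_{D\perp}-\dt_\parallel)
-\gamma^2\,\vec v\times F\vec v .
\label{even}
\end{equation}

We first apply this to the motion of a bound fermion in the laboratory frame. In an $s$ wave, the transverse and longitudinal projectors average to $2/3$ and $1/3$, and the last term averages to zero. Keeping the lowest order for each coefficient, we obtain $\delta H=-B_j\sigma^j$ with
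\begin{equation}
B_j=\bt_j+\kappa_2(\gt_{Dj}-\dt_j)+\kappa_4\bt^*_j,\qquad
\kappa_2=\tfrac13\vev{v^2},\quad \kappa_4=\tfrac1{48}\vev{v^4}.
\label{swave}
\end{equation}
For nucleons we take $\kappa_2=0.0034$, as in Ref.\ \cite{cane}. We give $\vev{v^4}$ its minimum value $\vev{v^2}^2$, so that $\kappa_4=2.17\times10^{-6}$.

Next we transform to the Sun-centered frame. The terms linear in $\vec\beta$ in $\bt_j$ and in $\gt_{Dj}-\dt_j$ are $C_{JK}\beta_K$ and $C'_{JK}\beta_K$, respectively. With $\Gamma_{JK}=\half m\epsilon_{JLM}g_{LMK}$, the tensor transformation law gives
\begin{align}
C_{JK}&=\delta_{JK}(b_T-md_{TT})-md_{JK}+\Gamma_{JK}+\epsilon_{JKL}(H_{LT}-mg_{LTT}),\nonumber\\
C'_{JK}&=2\Gamma_{JK}-md_{KJ}-\half md_{JK}-\epsilon_{JKL}(\half H_{LT}+2mg_{LTT})\qquad(J\ne K).
\end{align}
In terms of tilde coefficients, the two rows of $C$ that we need are
\begin{align}
C_{XX}&=S_+-S_-,& C_{XY}&=\Ht_{ZT}-\dt_{XY},& C_{XZ}&=-\Ht_{YT},\nonumber\\
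C_{YX}&=-\Ht_{ZT},& C_{YY}&=S_++S_-,& C_{YZ}&=\Ht_{XT}-\dt_{YZ},
\label{Cmat}
\end{align}
where $S_+=\gt_T-2\dt_++\half\dt_Q$ and $S_-=\half(\bt_T+\dt_--\gt_T)-\gt_c$. As a check, Eqs.\ \eqref{swave} and \eqref{Cmat} reproduce all six combinations in Table II of Ref.\ \cite{cane}.

Seven further coefficients, $\dt_{ZX}$ and the six $\gt_{JK}$, first reach $B_X$ or $B_Y$ through $C'$:
\begin{align}
C'_{XY}&\supset-\gt_{ZX}-\tfrac32\gt_{ZY},&
C'_{XZ}&\supset-\dt_{ZX}+\gt_{YX}+\tfrac32\gt_{YZ},\nonumber\\
C'_{YX}&\supset\tfrac32\gt_{ZX}+\gt_{ZY},&
C'_{YZ}&\supset-\gt_{XY}-\tfrac32\gt_{XZ}.
\label{Cprime}
\end{align}
The five coefficients in the traceless part of $F$ first appear at order $\beta^2$. Setting $\vec v=\vec\beta$ in Eq.\ \eqref{even} gives
\begin{align}
B_X&\supset\half\big[(\gt_Q-\gt_-)\beta_Y\beta_Z-\gt_{TX}(\beta_Y^2-\beta_Z^2)-\gt_{TY}\beta_X\beta_Y+\gt_{TZ}\beta_X\beta_Z\big],\nonumber\\
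B_Y&\supset-\half\big[(\gt_Q+\gt_-)\beta_X\beta_Z-\gt_{TX}\beta_X\beta_Y+\gt_{TY}(\beta_Z^2-\beta_X^2)+\gt_{TZ}\beta_Y\beta_Z\big].
\label{second}
\end{align}
Thus 31 coefficients contribute to $B_X$ or $B_Y$. The other four are the $Z$ components of the vectors \eqref{defs}.

\section{Seasonal potential differences}
\label{annual}

\subsection{He and Xe masers}

Can\`e {\it et al.} measured the sidereal modulation of a $^3$He maser referenced to a $^{129}$Xe maser in four runs of about 20 days \cite{cane}. They list the mean date and the quadratures $\delta\nu_X$, $\delta\nu_Y$ of each run. In the Schmidt model, their conversion is $(B_X,B_Y)=(\delta\nu_X,-\delta\nu_Y)/(8.46\times10^{32}\ {\rm nHz/GeV})$ for the neutron. Table \ref{runs} gives the converted data and the orbital variables.

\begin{table}[h]
\caption{\label{runs}Maser data from Ref.\ \cite{cane}, with $B_J$ in units of $10^{-31}$ GeV.}
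\begin{ruledtabular}
\begin{tabular}{lrrrrrr}
Mean date&$\lambda$&$\zeta$&$x$&$y$&$B_X$&$B_Y$\\
\hline
1999 Apr 15&$25.1^\circ$&$-0.21$&$0.41$&$-0.91$&$1.84\pm1.06$&$-0.44\pm1.06$\\
1999 Sep 15&$172.2^\circ$&$-0.35$&$0.12$&$0.99$&$-1.18\pm1.32$&$1.91\pm1.75$\\
2000 Mar 10&$350.2^\circ$&$0.39$&$-0.19$&$-0.99$&$0.50\pm1.02$&$-0.30\pm0.90$\\
2000 Apr 22&$32.6^\circ$&$-0.34$&$0.52$&$-0.85$&$1.48\pm0.95$&$0.30\pm1.17$
\end{tabular}
\end{ruledtabular}
\end{table}

Insert $(\beta_X,\beta_Y,\beta_Z)=\beta_0(x,c_\eta y,s_\eta y)$ in Eqs.\ \eqref{swave}--\eqref{second}. For each of the 31 coefficients, at least one quadrature takes the form $B_J=\pm\rho\beta_0^n f\,\kt(T)$. Here $f$ is a monomial of degree $n$ in $x$ and $y$, and $\rho$ is a constant. We use only that quadrature and apply Eq.\ \eqref{slope} to $a_i=B_{J,i}/f_i$, with errors $\sigma_{J,i}/|f_i|$. By Eq.\ \eqref{signal},
\begin{equation}
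|\kt^\L|<\frac{|\hat q|+2\sigma_q}{2\Phi\rho\beta_0^n}.
\label{maser}
\end{equation}
The seven required fits are listed in Table \ref{fits}. Treating each run as instantaneous changes them by a few percent, or by about 10\% for $f=xy$.

\begin{table}[h]
\caption{\label{fits}Slopes in units of $10^{-31}$ GeV, and response factors $\rho$.}
\begin{ruledtabular}
\begin{tabular}{ccrl}
$J$&$f$&$\hat q\pm\sigma_q$&Coefficients $[\rho]$\\
\hline
$X$&$1$&$-0.40\pm1.71$&$\bt_X\,[1]$;\ \ $\dt_X,\gt_{DX}\,[\kappa_2]$;\ \ $\bt^*_X\,[\kappa_4]$\\
$Y$&$1$&$-1.01\pm1.69$&$\bt_Y\,[1]$;\ \ $\dt_Y,\gt_{DY}\,[\kappa_2]$;\ \ $\bt^*_Y\,[\kappa_4]$\\
$X$&$y$&$1.57\pm1.78$&$\Ht_{ZT},\dt_{XY}\,[c_\eta]$;\ \ $\Ht_{YT}\,[s_\eta]$;\ \ $\dt_{ZX},\gt_{YX}\,[\kappa_2s_\eta]$;\\
&&&$\gt_{YZ}\,[\frac32\kappa_2s_\eta]$;\ \ $\gt_{ZX}\,[\kappa_2c_\eta]$;\ \ $\gt_{ZY}\,[\frac32\kappa_2c_\eta]$\\
$Y$&$y$&$-0.30\pm1.78$&$\bt_T,\dt_-,\dt_Q,\gt_T\,[\half c_\eta]$;\ \ $\gt_c\,[c_\eta]$;\ \ $\dt_+\,[2c_\eta]$;\\
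&&&$\Ht_{XT},\dt_{YZ}\,[s_\eta]$;\ \ $\gt_{XY}\,[\kappa_2s_\eta]$;\ \ $\gt_{XZ}\,[\frac32\kappa_2s_\eta]$\\
$X$&$y^2$&$-0.45\pm1.85$&$\gt_Q,\gt_-\,[\half s_\eta c_\eta]$;\ \ $\gt_{TX}\,[\half(c_\eta^2-s_\eta^2)]$\\
$Y$&$y^2$&$-1.20\pm1.87$&$\gt_{TZ}\,[\half s_\eta c_\eta]$\\
$X$&$xy$&$8.1\pm7.9$&$\gt_{TY}\,[\half c_\eta]$
\end{tabular}
\end{ruledtabular}
\end{table}

For example, the first row has $\vev\zeta=-0.110$ and $\sum W_i(\zeta_i-\vev\zeta)^2=0.341$. The first two rows give the neutron constraints
\begin{equation}
|\bt^\L_X|_n<1.2\times10^{-21}\GeV,\qquad |\bt^\L_Y|_n<1.3\times10^{-21}\GeV .
\end{equation}

The masers also respond to proton spins \cite{sf15}. The sensitivity to species $w$ is proportional to $\vev{\sigma_w}_{\rm He}-2.754\vev{\sigma_w}_{\rm Xe}$, which has magnitude 1.754 for the Schmidt neutron. For protons, $\vev{\sigma_p}_{\rm He}\simeq-0.05$ \cite{friar}. Calculations of $\vev{\sigma_p}_{\rm Xe}$ differ in size but give a positive value \cite{sf15,klos}, so dropping the xenon term is conservative. The proton limits are then 35 times the neutron ones. For entries involving $\kappa_2$ or $\kappa_4$, this also assumes equal momentum moments for the two nucleons.

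\subsection{Spin pendulum}

Heckel {\it et al.} fitted data from a pendulum containing polarized electrons to the form $B_J=A_J+C_{JK}\beta_K$ \cite{heckel}. They computed $\vec\beta$ from the true solar longitude and distance. The measurable slopes are $C_{JX}$ and $C_{J*}=C_{JY}+\tan\eta\,C_{JZ}$. The magnitudes of the central values and their errors, in units of $10^{-27}$ GeV, are \cite{heckel,tables}
\begin{equation}
\begin{array}{c|ccc}
&J=X&J=Y&J=Z\\ \hline
C_{JX}&0.9\pm2.2&4.1\pm2.4&4.9\pm8.9\\
C_{J*}&0.1\pm1.8&0.8\pm2.0&1.1\pm9.2
\end{array}
\label{hdata}
\end{equation}
The same fit gives $|A_X|=|A_Y|=0.9\times10^{-31}$ GeV. A fit without boost terms determines $A_X$ and $A_Y$ with error $\sigma_0=1.3\times10^{-31}$ GeV.

Consider first $\bt_J$. By Eq.\ \eqref{zeta}, the signal \eqref{signal} lies exactly within the fitted model, with $C_{JK}=2e\beta_0\bt^\L_J\hat u_K$. Therefore
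\begin{equation}
\bt^\L_J=-\frac{0.975\,C_{JX}+0.205\,C_{J*}}{2e\beta_0}
\label{map}
\end{equation}
is an unbiased estimator for any observing schedule. We add the two errors linearly, which covers every possible correlation, and we add the central values in magnitude. This yields
\begin{equation}
|\bt^\L_X|_e<1.8\times10^{-21}\GeV,\quad
|\bt^\L_Y|_e<2.9\times10^{-21}\GeV,\quad
|\bt^\L_Z|_e<7.9\times10^{-21}\GeV .
\end{equation}
Dividing by $\kappa_2$ gives estimates for $\dt^\L_J$ and $\gt^\L_{DJ}$. We use the generic atomic value $\vev{p^2}_e=10^{-11}$ GeV$^2$ \cite{kl99,kl21}, or $\kappa_2=1.28\times10^{-5}$. This understates the momenta of the $3d$ and $4f$ electrons polarized in the pendulum.

For coefficients entering through $C_{JK}$, the signal contains $\zeta\vec\beta$ and lies outside the fitted model. Seven of them can nonetheless be bounded. We assume the published fit is a weighted least-squares fit in which $B_X$ and $B_Y$ have equal weights and uncorrelated noise, as holds when runs cover the sidereal day evenly.

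Up to relative corrections of order $e$, the equatorial signal is $\vec B=\kt(T)\beta_0M\hat n$, where the $2\times2$ matrix $M$ follows from Eq.\ \eqref{Cmat}. Its smallest singular value $\mu$ is $\half c_\eta$ for $\bt_T$, $\dt_-$, $\dt_Q$, and $\gt_T$. It is $c_\eta$ for $\gt_c$ and $\Ht_{ZT}$, and $2c_\eta$ for $\dt_+$. Form the weighted mean over the data
\begin{equation}
K=\big\langle(\hat u-\vev\zeta\,\hat n)\cdot M^{-1}\vec B\big\rangle .
\end{equation}
Since $(\hat u-\vev\zeta\hat n)\cdot\hat n=\zeta-\vev\zeta$, the expectation of $K$ is $2\Phi\beta_0V\kt^\L$, independent of $\kt_0$. It remains to bound $K$ from above and $V$ from below.

The test function in $K$ is affine in $\vec\beta$, so it is orthogonal to the residuals of the published fit. We may therefore replace the data by the fitted curve. The fitted constant has magnitude $1.3\times10^{-31}$ GeV, and by Eq.\ \eqref{hdata} the fitted boost term is at most about $4.2\times10^{-31}$ GeV. Also,
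\begin{equation}
\big\langle|\hat u-\vev\zeta\hat n|^2\big\rangle=1-\vev\zeta^2\le1 .
\end{equation}
The Cauchy--Schwarz inequality gives $|K|\le5.5\times10^{-31}\GeV/\mu$. The same norm bound shows that the standard error of $K$ is at most $\sigma_0/\mu$.

To bound $V$, note that freeing further parameters cannot reduce a standard error. The error of the coefficient of $\zeta$ in the published fit to $B_X$ is thus at least $\sigma_0/\sqrt V$. By Eq.\ \eqref{hdata}, it is at most
\begin{equation}
\beta_0(0.975\times2.2+0.205\times1.8)\times10^{-27}\GeV=2.5\times10^{-31}\GeV .
\end{equation}
Hence $V\ge(1.3/2.5)^2>1/4$. Combining these results gives
\begin{equation}
|\kt^\L|_e<\frac{(5.5+2\times1.3)\times10^{-31}\GeV}{2\Phi\beta_0\,\mu/4}\simeq\frac{1.0\times10^{-16}\GeV}{\mu}
\end{equation}
for the seven coefficients.

\subsection{Ne comagnetometer}

Smiciklas {\it et al.} operated a $^{21}$Ne comagnetometer at colatitude $\chi=49.6^\circ$ \cite{smic}. At local sidereal angle $\theta$, its east-west signal is
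\begin{equation}
S=\cos\chi\,(c'_X\cos\theta-c'_Y\sin\theta)+\sin\chi\,(c'_Z\cos2\theta-c'_-\sin2\theta).
\label{neon}
\end{equation}
The amplitudes are in magnetic units. In their Schmidt-model calibration, 1 fT corresponds to a neutron coefficient $\ct=6.7\times10^{-29}$ GeV.

The amplitudes were fitted daily over three months and then averaged. The statistical errors of the means were enlarged to account for the reduced $\chi^2$ of the daily values. They are $\sigma=0.39$, $0.36$, $0.19$, and $0.19$ fT for $c'_X$, $c'_Y$, $c'_Z$, and $c'_-$. With the usual rescaling, the weighted variance of the $N$ daily values is $s^2=(N-1)\sigma^2$. Any seasonal drift must fit within this scatter.

We do not use the dates or the individual values. We assume that $10\le N\le100$, that the first and last days are separated by between $80^\circ$ and $100^\circ$ of the orbit, and that each day carries at least one quarter of the average weight. The following bound holds for every such schedule.

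Regression on $\zeta$ splits the variance as $s^2=V\hat q^2+(N-2)V\sigma_q^2$, where $\sigma_q$ is now estimated from the residuals. The 95\% Student factor satisfies $t\le2.31$ for $N\ge10$. The Cauchy--Schwarz inequality then gives
\begin{equation}
|\hat q|+t\sigma_q\le\frac{s}{\sqrt V}\sqrt{1+\frac{t^2}{N-2}}\le1.3\,\sigma\sqrt{\frac NV}.
\label{scatter}
\end{equation}

To bound $V$, put $\varphi=\arccos\zeta$. The points within $40^\circ$ of an apsis form two arcs of length $80^\circ$, separated by gaps of $100^\circ$. The first or the last day therefore has $40^\circ\le\varphi\le140^\circ$. At least half of the days lie on one side of the line of apsides, and the Earth advances by at least $0.95^\circ$ per day. The range of $\varphi$ is thus at least $0.95^\circ(N/2-1)\ge\Delta$, where $\Delta\equiv0.38^\circ N<40^\circ$.

By concavity of the cosine, the range $R$ of $\zeta$ obeys
\begin{equation}
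R\ge\cos(40^\circ-\Delta)-\cos40^\circ\ge(1-\cos40^\circ)\frac{\Delta}{40^\circ}\ge0.0022\,N .
\end{equation}
The two extreme days each have fractional weight at least $1/4N$, so $V\ge R^2/8N$. The number of days then cancels from Eq.\ \eqref{scatter}, leaving
\begin{equation}
|q|<1.7\times10^3\,\sigma .
\label{qne}
\end{equation}
Converting to GeV and dividing by $2\Phi$, we obtain
\begin{equation}
|\ct^\L_X|_n<1.3\times10^{-16}\GeV,\quad
|\ct^\L_Y|_n<1.2\times10^{-16}\GeV,\quad
|\ct^\L_Z|_n,\ |\ct^\L_-|_n<6.6\times10^{-17}\GeV .
\end{equation}

Coefficients symmetric about $\hat Z$ also contribute to Eq.\ \eqref{neon}. The Earth's axis precesses toward $\hat X$ by $20''$ per year. By the time of this experiment, reported in 2011, it was tilted from $\hat Z$ by $\vartheta\ge1.0\times10^{-3}$. In the equatorial frame of date, $\hat Z$ has components $(-\vartheta,0,1)$.

The tensor associated with $\ct_Q$ is $-\half\ct_Q\hat Z\hat Z$ up to a trace, so it produces an apparent $\ct_Y=\vartheta\,\ct_Q$. Hence
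\begin{equation}
|\ct^\L_Q|_n<1.2\times10^{-13}\GeV .
\end{equation}

Similarly, a vector $B_Z$ has eastward projection $\vartheta B_Z\sin\theta$, which mimics $c'_Y\cos\chi$. For the $d_{3/2}$ Schmidt neutron in the stretched state, $\vev{\sigma_z}=-3/5$ and $\vev{(\vec\sigma\cdot\hat p)\hat p_z}=1/5$. Averaging Eq.\ \eqref{even} and dividing by $\vev{\sigma_z}$ gives
\begin{equation}
B_Z=\bt_Z+\kappa_2(\dt_Z+2\gt_{DZ})+5\kappa_4\bt^*_Z .
\end{equation}
The nuclear moment is $-0.662\mu_N$, so 1 fT corresponds to $3.5\times10^{-32}$ GeV in $B$. Equation \eqref{qne} then implies
\begin{equation}
|B^\L_Z|_n<\frac{1.7\times10^3\times0.36\,\cos\chi\times3.5\times10^{-32}\GeV}{2\Phi\vartheta}=4.2\times10^{-17}\GeV .
\end{equation}
This covers the last four spin-dependent neutron coefficients.

For protons in $^{21}$Ne we use $\vev{\sigma_p}\simeq0.04$ \cite{brown}, which weakens the vector limits by a factor of 15. The proton momentum quadrupole is nonzero, but its size is model dependent \cite{brown,fr17}. As a cautious estimate we take one tenth of the Schmidt neutron value. The corresponding limits scale inversely with this choice.

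\subsection{Ca ions}

Two short experiments with $^{40}$Ca$^+$ ions measured the electron coefficients $c_{JK}$ at known times. One began on 2014 April 19 and lasted 23 hours \cite{prut}, so $\zeta=-0.28$. The other ran from 2018 February 19 to 23 \cite{meg}, so $\zeta=0.65$. In units of $10^{-19}$, the results as tabulated in Refs.\ \cite{sanner,dreissen} are
\begin{equation}
\begin{array}{c|cccc}
&c_{XX}-c_{YY}&c_{XY}&c_{XZ}&c_{YZ}\\ \hline
2014&-2\pm23&-8\pm12&-3.4\pm7.9&-1.7\pm7.1\\
2018&6.2\pm9.2&2.4\pm4.8&0.8\pm2.1&-3.1\pm2.2
\end{array}
\end{equation}
The four differences are smaller in magnitude than $57.7$, $36.2$, $20.5$, and $16.3$ in the same units. We use $\ct_-=m(c_{XX}-c_{YY})$, $\ct_Z=2mc_{XY}$, $\ct_Y=2mc_{XZ}$, and $\ct_X=2mc_{YZ}$, and divide by $2\Phi\Delta\zeta=3.07\times10^{-10}$. This gives
\begin{equation}
\big(|\ct^\L_-|,\,|\ct^\L_Z|,\,|\ct^\L_Y|,\,|\ct^\L_X|\big)_e<(9.6,\ 12,\ 6.8,\ 5.4)\times10^{-12}\GeV .
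\end{equation}

\section{Gravitational accelerations}
\label{fall}

The remaining nucleon coefficients are $\ct^\L_{TT}$ and $\ct^\L_{TJ}$. They produce composition-dependent forces of a familiar type \cite{kt11}, so existing analyses need only be translated.

In the conventions of Ref.\ \cite{kl21}, a particle of velocity $\vec v$ has $\delta H=2\phi(\ct^\L_{TT}-\ct^\L_{TJ}v^J)$. For a body of mass $M$ containing $N_w$ particles of species $w$, define $Q_T=N_w\ct^\L_{TT}/M$ and $Q_J=N_w\ct^\L_{TJ}/M$. Internal motion gives percent-level corrections, which we neglect. The equation of motion is
\begin{equation}
\dot{\vec v}=\vec g\,\big[1+2(Q_T-\vec Q\cdot\vec v)\big]-2\vec Q\,\frac{d\phi}{dT}.
\label{eom}
\end{equation}

The MICROSCOPE satellite compared titanium and platinum alloys, for which $|\Delta(N_w/M)|\simeq0.06$ GeV$^{-1}$ for each of $w=e,p,n$ \cite{plb19}. Its final E\"otv\"os ratio is $(-1.5\pm2.3\pm1.5)\times10^{-15}$ \cite{micro}, with magnitude below $7.0\times10^{-15}$. Thus, for each species,
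\begin{equation}
|\ct^\L_{TT}|<5.8\times10^{-14}\GeV .
\end{equation}
Equivalently, the nonrelativistic coefficient of Ref.\ \cite{kl21} satisfies $|k^{\rm NR}_\phi|<1.2\times10^{-13}$ GeV.

For $\ct^\L_{TJ}$, the last term of Eq.\ \eqref{eom} is negligible on the nearly circular satellite orbit. The velocity of the satellite about the Earth produces resolved sidebands of the equivalence-principle frequency. At that frequency itself, the signal is $-2\vec g\,(\vec Q\cdot\vec\beta)$. Up to sign, this is the template fitted for the coefficients $\alpha(\bar a_{\rm eff})_J$ in Eq.\ (2) of Ref.\ \cite{plb19}. The additional Earth-rotation terms in that equation are at the percent level.

Two of the uncorrelated combinations reported there translate, up to an overall sign, into
\begin{align}
0.99\,\ct^\L_{TX}+0.11\,\ct^\L_{TY}+0.05\,\ct^\L_{TZ}&=(0.85\pm1.7)\times10^{-9}\GeV,\nonumber\\
-0.12\,\ct^\L_{TX}+0.91\,\ct^\L_{TY}+0.39\,\ct^\L_{TZ}&=(0.33\pm1.2)\times10^{-9}\GeV .
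\end{align}
The limits for $J=X,Y,Z$ are $4.3$, $3.0$, and $7.0$ times $10^{-9}$ GeV.

The local values $\ct_{TT}$ and $\ct_{TJ}$ can also affect free fall \cite{kt11}, but they are too small to cancel these signals. For nucleons, values comparable to our limits would generate laboratory anisotropies $\beta_0^2\ct_{TT}\gtrsim10^{-22}$ GeV or $\beta_0\ct_{TJ}\gtrsim10^{-13}$ GeV. Both lie far above the sensitivity of Ref.\ \cite{smic}. For electrons, the existing bounds on $\ct_{TT}$ are several orders of magnitude below $10^{-14}$ GeV \cite{tables}.

\begin{table}[p]
\caption{\label{all}Upper limits on $|\kt^\L|$ in GeV, compared with those of Ref.\ \cite{kl21}. A dash in a column labeled ``Here'' means that no improvement is obtained. Rows marked $\dagger$ use generic momentum moments and are order-of-magnitude constraints. Second digits are kept to aid checking.}
\renewcommand\arraystretch{0.95}
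\begin{ruledtabular}
\begin{tabular}{lllllll}
&\multicolumn{2}{c}{Electron}&\multicolumn{2}{c}{Proton}&\multicolumn{2}{c}{Neutron}\\
$\kt$&Here&Earlier&Here&Earlier&Here&Earlier\\
\hline
$\bt_X$&\E{1.8}{-21}&\E{3}{-15}&\E{4.1}{-20}&\E{8}{-16}&\E{1.2}{-21}&\E{6}{-19}\\
$\bt_Y$&\E{2.9}{-21}&\E{3}{-15}&\E{4.7}{-20}&\E{8}{-16}&\E{1.3}{-21}&\E{6}{-19}\\
$\bt_Z$&\E{7.9}{-21}&\E{7}{-14}&\E{6.3}{-16}&\E{2}{-11}&\E{4.2}{-17}&\E{5}{-5}\\
$\bt_T$&\E{2.2}{-16}&\E{6}{-2}&\E{9.0}{-16}&--&\E{2.6}{-17}&\E{6}{5}\\
$\bt^*_X\ \dagger$&--&--&\E{1.9}{-14}&--&\E{5.4}{-16}&--\\
$\bt^*_Y\ \dagger$&--&--&\E{2.1}{-14}&--&\E{6.1}{-16}&--\\
$\bt^*_Z\ \dagger$&--&--&\E{5.8}{-11}&--&\E{3.9}{-12}&--\\[3pt]
$\ct_-$&\E{9.6}{-12}&\E{1}{-10}&\E{6.6}{-16}&\E{4}{-9}&\E{6.6}{-17}&\E{1}{-13}\\
$\ct_Q$&--&\E{5}{-11}&\E{1.2}{-12}&\E{1}{3}&\E{1.2}{-13}&\E{1}{-5}\\
$\ct_X$&\E{5.4}{-12}&\E{6}{-11}&\E{1.3}{-15}&\E{3}{-9}&\E{1.3}{-16}&\E{3}{-13}\\
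$\ct_Y$&\E{6.8}{-12}&\E{7}{-11}&\E{1.2}{-15}&\E{9}{-10}&\E{1.2}{-16}&\E{3}{-13}\\
$\ct_Z$&\E{1.2}{-11}&\E{7}{-11}&\E{6.6}{-16}&\E{2}{-9}&\E{6.6}{-17}&\E{1}{-13}\\
$\ct_{TX}$&--&\E{3}{-11}&\E{4.3}{-9}&\E{2}{5}&\E{4.3}{-9}&\E{1}{3}\\
$\ct_{TY}$&--&\E{1}{-11}&\E{3.0}{-9}&\E{2}{5}&\E{3.0}{-9}&\E{3}{3}\\
$\ct_{TZ}$&--&\E{3}{-11}&\E{7.0}{-9}&\E{2}{5}&\E{7.0}{-9}&\E{3}{3}\\
$\ct_{TT}$&\E{5.8}{-14}&\E{1}{-10}&\E{5.8}{-14}&\E{4}{8}&\E{5.8}{-14}&\E{7}{-3}\\[3pt]
$\dt_+$&\E{5.5}{-17}&\E{6}{-10}&\E{2.2}{-16}&\E{2}{5}&\E{6.4}{-18}&--\\
$\dt_-$&\E{2.2}{-16}&--&\E{9.0}{-16}&--&\E{2.6}{-17}&--\\
$\dt_Q$&\E{2.2}{-16}&\E{7}{-10}&\E{9.0}{-16}&\E{6}{5}&\E{2.6}{-17}&--\\
$\dt_{XY}$&--&\E{5}{-11}&\E{6.0}{-16}&--&\E{1.7}{-17}&--\\
$\dt_{YZ}$&--&--&\E{1.0}{-15}&--&\E{3.0}{-17}&--\\
$\dt_{ZX}\ \dagger$&--&\E{5}{-10}&\E{4.0}{-13}&--&\E{1.2}{-14}&--\\
$\dt_X\ \dagger$&\E{1.4}{-16}&\E{1}{-9}&\E{1.2}{-17}&--&\E{3.4}{-19}&--\\
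$\dt_Y\ \dagger$&\E{2.3}{-16}&\E{1}{-10}&\E{1.4}{-17}&--&\E{3.9}{-19}&--\\
$\dt_Z\ \dagger$&\E{6.2}{-16}&--&\E{1.9}{-13}&\E{2}{-3}&\E{1.2}{-14}&\E{4}{-2}\\[3pt]
$\Ht_{XT}$&--&--&\E{1.0}{-15}&--&\E{3.0}{-17}&--\\
$\Ht_{YT}$&--&--&\E{1.4}{-15}&--&\E{3.9}{-17}&--\\
$\Ht_{ZT}$&\E{1.1}{-16}&--&\E{6.0}{-16}&--&\E{1.7}{-17}&--\\[3pt]
$\gt_T$&\E{2.2}{-16}&--&\E{9.0}{-16}&--&\E{2.6}{-17}&--\\
$\gt_c$&\E{1.1}{-16}&--&\E{4.5}{-16}&--&\E{1.3}{-17}&--\\
$\gt_Q$&--&--&\E{2.4}{-11}&--&\E{7.0}{-13}&--\\
$\gt_-$&--&--&\E{2.4}{-11}&--&\E{7.0}{-13}&--\\
$\gt_{TX}$&--&--&\E{1.3}{-11}&--&\E{3.7}{-13}&--\\
$\gt_{TY}$&--&--&\E{5.6}{-11}&--&\E{1.6}{-12}&--\\
$\gt_{TZ}$&--&--&\E{2.9}{-11}&--&\E{8.3}{-13}&--\\
$\gt_{XY}\ \dagger$&--&--&\E{3.0}{-13}&--&\E{8.7}{-15}&--\\
$\gt_{YX}\ \dagger$&--&--&\E{4.0}{-13}&--&\E{1.2}{-14}&--\\
$\gt_{ZX}\ \dagger$&--&--&\E{1.8}{-13}&--&\E{5.0}{-15}&--\\
$\gt_{XZ}\ \dagger$&--&--&\E{2.0}{-13}&--&\E{5.8}{-15}&--\\
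$\gt_{YZ}\ \dagger$&--&--&\E{2.7}{-13}&--&\E{7.7}{-15}&--\\
$\gt_{ZY}\ \dagger$&--&--&\E{1.2}{-13}&--&\E{3.3}{-15}&--\\
$\gt_{DX}\ \dagger$&\E{1.4}{-16}&\E{2}{-8}&\E{1.2}{-17}&--&\E{3.4}{-19}&--\\
$\gt_{DY}\ \dagger$&\E{2.3}{-16}&\E{2}{-8}&\E{1.4}{-17}&--&\E{3.9}{-19}&--\\
$\gt_{DZ}\ \dagger$&\E{6.2}{-16}&--&\E{9.3}{-14}&\E{4}{-3}&\E{6.2}{-15}&\E{2}{-2}
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Summary}
\label{summary}

We have used the seasonal change of the solar potential, supplemented by free-fall data, to constrain fermion couplings in beyond-Riemann gravity. Table \ref{all} compares the results with those of Ref.\ \cite{kl21}.

All 31 earlier nucleon limits and 15 of the 21 earlier electron limits are improved. The four gains from Ca ions are factors of 6 to 11. The other 42 exceed 400, and the largest, for the neutron coefficient $\bt^\L_T$, is $2\times10^{22}$. First constraints are obtained on 29 neutron, 28 proton, and 6 electron coefficients. The number bounded thus rises from 52 to 115 out of 132.

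Since $(k^{\rm NR}_{\sigma\phi})^J=-2\bt^\L_J$ \cite{kl21}, doubling the first three rows of the table bounds the leading spin coupling to the potential. For the neutron, our limits on this coupling and on $k^{\rm NR}_\phi$ lie about ten or more orders of magnitude below those from gravitational bound states \cite{kl21,iwa21}.

The results have several limitations. As in Ref.\ \cite{kl21}, cancellations between different tilde coefficients are not excluded. Indeed, Eq.\ \eqref{map} shows that the annual signal of $\bt^\L_J$ is degenerate with a particular combination of flat-spacetime boost coefficients. The neutron spin and quadrupole limits use the Schmidt model, and the proton ones use the nuclear estimates stated above. The Ne limits and seven of the pendulum limits rely on the sampling assumptions given in Sec.\ \ref{annual}. Six earlier electron limits and the muon limits are not improved, and 17 electron coefficients remain unbounded.

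Fitting Eq.\ \eqref{signal} directly to time-stamped data would remove the sampling assumptions. It would also sharpen the Ne limits, which here allow for the least favorable schedule. Applied to the existing Yb$^+$ data \cite{sanner,dreissen}, whose errors are about a hundred times smaller than those of the 2014 Ca$^+$ run, it could further improve the electron sector.

\end{document}
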